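\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{On Coresets for Fair Clustering by Random Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coreset for fair clustering must preserve the clustering cost for every set of centers and every prescription of how many points of each color go to each center. Bandyapadhyay, Fomin and Simonov proved that small coresets of this kind can be computed in linear time, in general metrics and in $\R^d$. We give a short, self-contained proof of their theorem. The algorithm repeatedly pairs up nearby points and lets a coin decide which point of each pair survives. By symmetry, the surviving and the deleted points have almost the same cost under every constraint, so the former can stand in for the latter. The proof uses no approximate clustering, no ring decomposition, no rerouting of flows and no linear programming duality, and it is the same for $k$-median and $k$-means.
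\end{abstract}

\section{Introduction}

In $(\alpha,\beta)$-fair clustering \cite{CKLV,BCFN}, the input points belong to $\ell$ possibly overlapping groups. The task is to form $k$ clusters of small $k$-median or $k$-means cost so that group $j$ makes up a fraction between $\beta_j$ and $\alpha_j$ of every cluster. Points that lie in exactly the same groups form a \emph{class}, and $\Gamma$ denotes the number of classes.

A coreset is a small weighted subset that can be clustered in place of the input. Schmidt et al.~\cite{SSS} and Huang et al.~\cite{HJV} constructed coresets for fair clustering in $\R^d$, of size exponential in $d$. Random sampling avoids this dependence for unconstrained clustering, but it is harder to analyze here. A point need not go to its nearest center, so the cost of a sample is neither a sum of independent terms nor an unbiased estimate. Bandyapadhyay, Fomin and Simonov overcame this difficulty. Their coresets are \emph{universal}: they preserve the cost under every prescription of the number of points that each group sends to each center.

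\begin{theorem}[{\cite[Theorem 1.1]{BFS}}]\label{th:bfs}
There is a randomized algorithm that, with probability at least $1-1/n$, computes a universal coreset for $k$-median or $k$-means of the size given in the middle column of Table~\ref{tab}. In general metrics it takes $O(n(k+\ell))$ time, and $O(nk)$ time for disjoint groups. In $\R^d$ it takes $O(nd(k+\ell))$ time.
\end{theorem}

\subsection{Our Results and Contributions}

Our contribution is a simpler proof of Theorem~\ref{th:bfs}. It yields the following statement, in which $z=1$ stands for $k$-median and $z=2$ for $k$-means. Throughout, $n\ge2$, the error parameter satisfies $0<\epsilon\le1/2$, and logarithms are binary.

\begin{theorem}\label{th:main}
With probability at least $1-1/n$, one can compute a universal coreset with integer weights
\begin{enumerate}
\item[(a)] of size $O(\Gamma k\epsilon^{-2z}\log n)$ in a general metric, in time $O(n(k+\ell))$;
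\item[(b)] of size $O(\Gamma k\epsilon^{-2z}d\log(n/\epsilon))$ in $\R^d$, in time $O(n(dk+\ell))$.
\end{enumerate}
The time bounds hold in the worst case. For disjoint groups the term $\ell$ can be dropped.
\end{theorem}

Since $d\log(n/\epsilon)\le 2\log n\cdot d\log(1/\epsilon)$, this implies all four bounds of Theorem~\ref{th:bfs}.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
 & \cite{BFS} & Theorem~\ref{th:main}\\
\midrule
metric $k$-median & $O(\Gamma\epsilon^{-3}(k\log n)^2)$ & $O(\Gamma\epsilon^{-2}k\log n)$\\
metric $k$-means & $O(\Gamma\epsilon^{-5}(k\log n)^7)$ & $O(\Gamma\epsilon^{-4}k\log n)$\\
$k$-median in $\R^d$ & $O(\Gamma\epsilon^{-3}k^2\log n\,(\log n+d\log\frac1\epsilon))$ & $O(\Gamma\epsilon^{-2}kd\log\frac n\epsilon)$\\
$k$-means in $\R^d$ & $O(\Gamma\epsilon^{-5}k^7\log^6 n\,(\log n+d\log\frac1\epsilon))$ & $O(\Gamma\epsilon^{-4}kd\log\frac n\epsilon)$\\
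\bottomrule
\end{tabular}
\caption{Coreset sizes in the original theorem and in the version proved here.}\label{tab}
\end{table}

\subsection{Comparison with Related Work}

The proof in \cite{BFS} builds on Cohen-Addad and Li~\cite{CL}. It computes a bicriteria approximation, splits the clusters into Chen's rings~\cite{Chen}, and samples from each ring. The cost of the sample is shown to concentrate around its expectation. Most of the work then goes into comparing this expectation with the true cost by rerouting an optimal flow, once for $k$-median and again for $k$-means. Braverman et al.~\cite{BCJ} and Huang et al.~\cite{HLLW} obtained sizes independent of $n$ with a more elaborate decomposition.

The simplest earlier proof we know is due to Prabhu, Schwiegelshohn, Shyam and Waingarten~\cite{PSSW}. It also starts from a constant-factor approximation and its rings, but replaces rerouting by linear programming duality. The dual functions are anchored at the approximate centers, and their continuous family is enumerated for a union bound. For $k$-means the assignment problem must first be truncated, even to obtain the dependence $\epsilon^{-4}$. Prabhu, Schwiegelshohn and Shyam~\cite{PSS} replace the rings by sampling two points at a time, weighted so as to match the average cost of their cluster. They retain the approximate solution, duality and covering arguments.

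None of these steps occurs in our proof of the metric case. It consists of a pigeonhole argument, the triangle inequality, and one application of concentration on the Boolean cube. In particular, it calls no clustering algorithm as a black box. We claim no record for the coreset size: \cite{PSSW} achieves $O(k\epsilon^{-2}\log n)$ points per class for both objectives, and \cite{PSS} gives nearly tight dimension-free Euclidean bounds.

\subsection{Other Related Work}

Several of our ingredients are borrowed. Repeated random halving along a matching comes from discrepancy theory~\cite{MWW}, and Phillips~\cite{Phi} used it with short matchings to build coresets for kernels. Comparing two halves with each other, rather than with the whole, is the symmetrization idea of Vapnik and Chervonenkis~\cite{VC}. Our pairing step works in small blocks, like the algorithm of Guha et al.~\cite{GMMMO}, and postpones its expensive part, like that of Mettu and Plaxton~\cite{MP}. Applying concentration directly to the optimal assignment cost is from~\cite{CL}. Observation~\ref{obs:replace} is an additive form of the composability of fair coresets~\cite{SSS}. The reduction to classes is from~\cite{HJV}, and the discretization of $\R^d$ is a cruder version of that in~\cite{Chen,BFS}. What appears to be new is that symmetry and composability together make any estimate of the expected cost unnecessary, and that a greedy pairing suffices to exploit this.

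\paragraph{Organization.} Section~\ref{sec:prelim} sets up the notation and Section~\ref{sec:tech} explains the idea. Section~\ref{sec:single} contains the algorithm and the main argument. Sections~\ref{sec:groups} and~\ref{sec:euclid} deduce parts (a) and (b) of Theorem~\ref{th:main}, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Let $P$ be the set of points and $F$ the set of admissible centers. In the metric case $n=|P\cup F|$ is finite and a distance takes constant time to evaluate. In the Euclidean case $F=\R^d$ and $n=|P|$. The classes are $P^1,\dots,P^\Gamma$.

A weighted set $W$ is given by a function $w:P\to\R_{\ge0}$. Its \emph{size} is the number of points of positive weight. The set $P$ itself has unit weights. An \emph{assignment} of $W$ to a set $C\subseteq F$ of $k$ centers is a function $\psi:P\times C\to\R_{\ge0}$ with $\sum_c\psi(p,c)=w(p)$ for all $p$. Its cost is $\sum_{p,c}\psi(p,c)\dist(p,c)^z$. The \emph{load} of $Q\subseteq P$ at $c$ is $\sum_{p\in Q}\psi(p,c)$.

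A \emph{constraint} $M$ is a matrix that prescribes the load of every group, or of every class, at every center. Both kinds are used in \cite{BFS}, and we allow both. Whether an assignment is fair is determined by the loads of the classes. Let $\cost(W,M,C)$ be the least cost of an assignment satisfying $M$, or $\infty$ if there is none.

\begin{definition}
$W$ is a \emph{universal coreset} if, for all $C$ and $M$,
\[(1-\epsilon)\cost(P,M,C)\le\cost(W,M,C)\le(1+\epsilon)\cost(P,M,C).\]
\end{definition}

Our weights will be integers, so we treat weighted sets as multisets. We write $X+Y$ for the union and $|X|$ for the cardinality, both with multiplicity. For $|X|=|Y|$, the matching (or Wasserstein) distance is
\[\Delta(X,Y)=\min_{\text{bijections }\pi:X\to Y}\Big(\sum_{x\in X}\dist(x,\pi(x))^z\Big)^{1/z}.\]
It is symmetric and satisfies the triangle inequality: compose two optimal bijections, and apply the triangle inequalities of $\dist$ and of the norm $\|\cdot\|_z$.

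A \emph{target} is a multiset of points of $F$ with at most $k$ distinct elements. It records a set of centers together with their loads. In an expression $\Delta(X,T)$, the target $T$ is always understood to have cardinality $|X|$.

\begin{definition}
A multiset $Y$ with $|Y|=|X|$ is an \emph{$\epsilon$-proxy} for $X$ if $|\Delta(Y,T)-\Delta(X,T)|\le\epsilon\,\Delta(X,T)$ for all targets $T$.
\end{definition}

\begin{observation}\label{obs:replace}
Let $|A|=|B|$, and suppose that $|\Delta(A,T)-\Delta(B,T)|\le\gamma$ for all targets $T$. Then $|\Delta(U+A,T)-\Delta(U+B,T)|\le\gamma$ for every multiset $U$ and all targets $T$.
\end{observation}

\begin{proof}
An optimal bijection from $U+B$ to $T$ splits $T$ into the image $T_1$ of $U$ and the image $T_2$ of $B$. Both are targets, so
\[\Delta(U+A,T)\le\big\|\big(\Delta(U,T_1),\Delta(A,T_2)\big)\big\|_z\le\big\|\big(\Delta(U,T_1),\Delta(B,T_2)\big)\big\|_z+\gamma\le\Delta(U+B,T)+\gamma.\]
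Now exchange the roles of $A$ and $B$.
\end{proof}

Our only concentration bound is the following classical fact.

\begin{proposition}[see \cite{McD}]\label{prop:cube}
If $S$ contains at least half of the vectors of $\{-1,1\}^r$, then a uniformly random vector has Hamming distance at least $t\ge0$ from $S$ with probability at most $2e^{-t^2/r}$.
\end{proposition}

To check the constants, let $\phi$ be the distance to $S$, let $\mu=\E\phi$, and let $u=\max(t-\mu,0)$. The bounded differences inequality~\cite{McD} gives $1/2\le\Pr[\phi=0]\le e^{-2\mu^2/r}$ and $\Pr[\phi\ge t]\le e^{-2u^2/r}$. Multiply these and use $2\mu^2+2u^2\ge t^2$.

\section{Our Techniques}\label{sec:tech}

Among many more than $k$ points, most share an optimal cluster with another point. Hence greedy pairing finds many short pairs, without knowing the optimal clusters. We toss a coin for each pair and give the weight of the loser to the winner. Write $A$ for the winners, $B$ for the losers and $U$ for the remaining points. The step is then
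\[U+A+B\quad\longrightarrow\quad U+A+A.\]
By Observation~\ref{obs:replace}, it suffices to show that $\Delta(A,T)\approx\Delta(B,T)$ for all targets $T$.

Reversing all coins exchanges $A$ and $B$, so $\Delta(A,T)\le\Delta(B,T)$ for at least half of the outcomes. Almost every outcome differs from one of these in few coins, and changing few coins moves $A$ and $B$ very little. Thus the inequality holds approximately for almost every outcome, and so does its reverse. We never need to know which value the two distances are close to.

Each round deletes a constant fraction of the points. The errors and the running times of the rounds therefore form geometric series.

\section{Coreset Construction in the Single Group Case}\label{sec:single}

The following theorem is the core of the paper.

\begin{theorem}\label{th:single}
Let $Q$ be a set of points, and let $N\ge\max(|Q|,|F|,2)$. With $O(|Q|k)$ operations and distance evaluations, one can compute a multiset of points of $Q$ that has $O(k\epsilon^{-2z}\log N)$ distinct elements and is an $\epsilon$-proxy for $Q$ with probability at least $1-N^{-2}$. The algorithm needs $\log N$, but has no access to $F$.
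\end{theorem}

\paragraph{Random Halving.} Put $L=k\log N$ and $s=(2^{14}/\epsilon)^{2z}L$. Give every point of $Q$ weight $1$. While the number $m$ of remaining points exceeds $s$, perform the following round.
\begin{enumerate}
\item Split the points of each weight arbitrarily into \emph{blocks} of $8k$ points, leaving fewer than $8k$ points of that weight aside.
\item In each block, until all points are paired, let any unpaired point choose the nearest other unpaired point as its partner. The \emph{price} of a pair $\{p,q\}$ is $w(p)\dist(p,q)^z$.
\item Among all the pairs formed, select the cheaper half.
\item In each selected pair, pick a winner by an independent fair coin. Double its weight and delete the loser.
\end{enumerate}
Output the remaining points with their weights.

\subsection{The Analysis}

The total weight is always $|Q|\le N$, and every weight is a power of two. So there are at most $2\log N$ different weights, and Step~1 leaves at most $16L\le m/2$ points aside. If there are $b$ blocks, then $m/2\le 8kb\le m$. Step~2 forms $4kb$ pairs, and the number selected is
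\begin{equation}\label{eq:r}
r=2kb,\qquad\text{where}\quad m/8\le r\le m/4.
\end{equation}

\begin{lemma}\label{lem:round}
Suppose that a round starts from a multiset $X$ with $m$ distinct points. With probability at least $1-N^{-3}$, its result is an $\eta$-proxy for $X$, where $\eta=256(L/m)^{1/(2z)}$.
\end{lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{th:single}]
The output has at most $s$ distinct points. A round takes $O(mk)$ time: Step~1 is a bucket sort, Step~2 takes $O(k^2)$ time per block, and Step~3 is linear-time selection~\cite{BFPRT}. By \eqref{eq:r}, each round multiplies $m$ by at most $7/8$, so the total time is $O(|Q|k)$.

There are at most $N$ rounds. Apply Lemma~\ref{lem:round} to each, conditioned on the earlier ones. With probability at least $1-N^{-2}$ its conclusion holds for all of them. Number the rounds $j=0,1,\dots$ backwards from the last. Round $j$ has $m\ge(8/7)^js$, so its error is
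\[\eta_j\le\frac{\epsilon}{64}\Big(\frac78\Big)^{j/4}\le\frac{\epsilon}{64}\Big(\frac{31}{32}\Big)^{j}.\]
Thus $\sum_j\eta_j\le\epsilon/2$. Over all rounds, the distance to any target is multiplied by a factor between $\prod_j(1-\eta_j)\ge1-\epsilon$ and $\prod_j(1+\eta_j)\le e^{\epsilon/2}\le1+\epsilon$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}

Let $C^*\subseteq F$ be a set of at most $k$ centers minimizing $\sum_p w(p)\dist(p,C^*)^z$, where $w$ denotes the weights in $X$. Call the minimum $\OPT$. Then $\OPT^{1/z}\le\Delta(X,T)$ for every target $T$. Partition the points into clusters by their nearest center in $C^*$.

\paragraph{The Selected Pairs Are Cheap.} We claim that every selected pair has price at most
\[\tau=64\,\OPT/m.\]
Call a point $p$ \emph{good} if $w(p)\dist(p,C^*)^z\le\tau/4$. At most $m/16\le r/2$ points are not good. Two good points in the same block and the same cluster would form a pair of price at most $2^z\tau/4\le\tau$.

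Suppose that $p$ chooses a partner at a price above $\tau$. Then either $p$ is not good, or $p$ is the last unpaired good point of its cluster in its block. The second case occurs at most $kb=r/2$ times. So at most $r$ of the $2r$ pairs have price above $\tau$, which proves the claim.

\paragraph{Winners and Losers Are Interchangeable.} Steps 1--3 use no randomness. For an outcome $\sigma\in\{-1,1\}^r$ of the coins, let $A_\sigma$ be the multiset of winners, with their weights before doubling. Partners have equal weights, so $|A_\sigma|$ does not depend on $\sigma$. The multiset of losers is $A_{-\sigma}$.

Put $t=2\sqrt{mL}$ and $\delta=(t\tau)^{1/z}$. If $\sigma$ and $\rho$ differ in at most $t$ coordinates, then
\[\Delta(A_\sigma,A_\rho)\le\delta,\]
because we can match every point to itself or to its partner, and pay at most $\tau$ for each differing coordinate.

Fix a target $T$ of cardinality $|A_\sigma|$, and let
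\[S=\{\rho\in\{-1,1\}^r:\ \Delta(A_\rho,T)\le\Delta(A_{-\rho},T)\}.\]
For every $\rho$, at least one of $\rho$ and $-\rho$ lies in $S$, so Proposition~\ref{prop:cube} applies. Except with probability $2e^{-t^2/r}\le2e^{-16L}\le2N^{-16k}$, the outcome $\sigma$ is within Hamming distance $t$ of some $\rho\in S$. In that case
\[\Delta(A_\sigma,T)\le\Delta(A_\rho,T)+\delta\le\Delta(A_{-\rho},T)+\delta\le\Delta(A_{-\sigma},T)+2\delta.\]
The same argument applies to $-\sigma$. A target is specified by $k$ centers and $k$ multiplicities in $[0,N]$, so there are at most $N^k(N+1)^k\le N^{3k}$ targets to consider. Hence, except with probability $4N^{-13k}\le N^{-3}$,
\begin{equation}\label{eq:halves}
|\Delta(A_\sigma,T)-\Delta(A_{-\sigma},T)|\le2\delta\qquad\text{for all targets }T.
\end{equation}

\paragraph{Replacing the Losers.} The result $X'$ of the round arises from $X$ by replacing $A_{-\sigma}$ with a second copy of $A_\sigma$. By \eqref{eq:halves} and Observation~\ref{obs:replace}, every target $T$ satisfies
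\[|\Delta(X',T)-\Delta(X,T)|\le2\delta=2\Big(128\sqrt{L/m}\cdot\OPT\Big)^{1/z}\le\eta\,\OPT^{1/z}\le\eta\,\Delta(X,T).\]
This proves Lemma~\ref{lem:round}.\qed

\section{Coreset Construction in the Disjoint and Overlapping Group Cases}\label{sec:groups}

With several groups, we treat each class separately. The next lemma justifies this, for finite $F$ as well as for $F=\R^d$. Its only subtlety is that assignments may be fractional.

\begin{lemma}\label{lem:classes}
For each $j$, let $W^j$ be an $(\epsilon/3)$-proxy for $P^j$ consisting of points of $P^j$. Then $W=W^1+\dots+W^\Gamma$ is a universal coreset.
\end{lemma}

\begin{proof}
Suppose that $\Delta(Y,T)^z\le\lambda\,\Delta(X,T)^z$ for all targets $T$, and let $\psi$ be an assignment of $X$ to $C$. Send each copy of each point $p$ of $X$ to a random center, choosing $c$ with probability $\psi(p,c)/w(p)$. The images form a random target $T$. Its expected multiplicities are the loads of $\psi$, and $\E\,\Delta(X,T)^z$ is at most the cost of $\psi$. Averaging the optimal bijections from $Y$ to $T$ therefore gives an assignment of $Y$ with the same loads as $\psi$ and at most $\lambda$ times its cost.

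As $z\le2$, this applies to $(X,Y)=(P^j,W^j)$ with $\lambda=1+\epsilon$, and to $(X,Y)=(W^j,P^j)$ with $\lambda=1/(1-\epsilon)$. Working class by class, we can thus turn assignments of $P$ into assignments of $W$, and conversely, losing these two factors. All loads of classes are preserved. So are all loads of groups, since each group is a union of classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Compute the classes in $O(n\ell)$ time by refining the partition $\{P\}$ with one group after another. For disjoint groups, read them off the colors in $O(n)$ time. Apply Theorem~\ref{th:single} to each class, with $N=n$ and error $\epsilon/3$. This takes $O(nk)$ time in total, returns $O(\Gamma k\epsilon^{-2z}\log n)$ points, and fails with probability at most $\Gamma/n^2\le1/n$. Lemma~\ref{lem:classes} finishes the proof.
\end{proof}

\section{Coreset Construction in $\R^d$}\label{sec:euclid}

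In $\R^d$ only the value of $N$ changes. The finite set in the next lemma serves the analysis and is never computed.

\begin{lemma}\label{lem:net}
For every $Q\subset\R^d$ with at most $n$ points there is a set $F_Q\subset\R^d$ with $|F_Q|\le2n(3n/\epsilon^2)^d$ such that every $\epsilon$-proxy $Y$ for $Q$ with respect to centers in $F_Q$ is a $4\epsilon$-proxy with respect to centers in $\R^d$.
\end{lemma}

\begin{proof}
Let $T^*$ be a target in $\R^d$ minimizing $\Delta(Q,T^*)$, and let $D$ be the minimum. By the standard volume bound, a ball of radius $D/\epsilon$ can be covered by at most $(1+2n/\epsilon^2)^d$ balls of radius $\epsilon D/n$. Take such a cover of the ball around each point of $Q$. Let $F_Q$ consist of the centers of the small balls and the points of $T^*$. Then
\[\Delta(Q,Y)\le\Delta(Q,T^*)+\Delta(Y,T^*)\le3D.\]

Let $T$ be any target in $\R^d$. If $\Delta(Q,T)\ge D/\epsilon$, then
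\[|\Delta(Y,T)-\Delta(Q,T)|\le\Delta(Q,Y)\le3\epsilon\,\Delta(Q,T).\]
Otherwise every point of $T$ lies within distance $D/\epsilon$ of $Q$. Moving each distinct point of $T$ to a nearest point of $F_Q$ gives a target $T'$ with $\Delta(T,T')\le\epsilon D\le\epsilon\,\Delta(Q,T)$. Hence
\[|\Delta(Y,T)-\Delta(Q,T)|\le2\Delta(T,T')+\epsilon\,\Delta(Q,T')\le\big(2\epsilon+\epsilon(1+\epsilon)\big)\Delta(Q,T)\le4\epsilon\,\Delta(Q,T).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Put $\epsilon_0=\epsilon/12$ and $N=2n(3n/\epsilon_0^2)^d$, so that $\log N=O(d\log(n/\epsilon))$. For each class $Q$, apply Lemma~\ref{lem:net} and then Theorem~\ref{th:single} with center set $F_Q$, both with error $\epsilon_0$. With probability at least $1-\Gamma/N^2\ge1-1/n$, every class receives an $(\epsilon/3)$-proxy with respect to $\R^d$. By Lemma~\ref{lem:classes} their union is a universal coreset, and its size is $O(\Gamma k\epsilon^{-2z}d\log(n/\epsilon))$. A distance takes $O(d)$ time to evaluate, so the running time is $O(ndk)$ once the classes are known.
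\end{proof}

\section{Conclusions and Open Questions}\label{sec:concl}

Greedy pairing and random halving suffice to prove the coreset theorem of \cite{BFS}, including its running time and success probability. We do not know whether the same algorithm attains the dependence $\epsilon^{-2}$ for $k$-means that is achieved in~\cite{PSSW}. It also remains open whether the symmetry argument can give an equally short proof of Euclidean bounds independent of $n$ and $d$, such as those of \cite{BCJ,HLLW,PSS}.

\end{document}
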